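\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{array,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}{\operatorname{wt}}
\numberwithin{equation}{section}
\title{A Polynomial Congruence and Ward's Divisibility Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ward conjectured that all weights of a Griesmer code over $\F_{p^f}$
with minimum distance $d$ are multiples of
$p^{\max\{0,\nu_p(d)-f+1\}}$. This was recently proved by Zhang and by
Deng and Zhang. We give a shorter proof that takes place entirely in
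characteristic $p$. Put $q=p^f$, and let $\lambda_1,\ldots,\lambda_n$ be
the linear forms given by the columns of a generator matrix. We show
that, when $p^e\mid d$, the polynomial $\prod_i(1-\lambda_i^{q-1})$ has
no nonconstant term of degree less than $p^e$. This assertion carries its
own induction: either $p^e$ hyperplanes support shorter Griesmer codes,
or the polynomial is the $p$th power of that of a shorter Griesmer code.
One substitution then gives the divisibility. No $p$-adic lifting,
divisibility criterion, or digit-sum estimate is needed, and the
classical facts that we use are proved in full.

\medskip
\textbf{MSC:} 94B05; 94B65; 51E20.

\textbf{Keywords:} Griesmer codes; Ward's divisibility conjecture;
divisible codes; shortening; polynomial method.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Fix a prime $p$ and a prime power $q=p^f$ with $f\ge1$. The weight
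$\wt(c)$ of a vector $c\in\F_q^n$ is the number of its nonzero entries.
A subspace $C\le\F_q^n$ of dimension $k\ge1$ whose least nonzero weight
is $d$ is an $[n,k,d]_q$ code. Its length satisfies the bound of Griesmer
\cite{Griesmer} and Solomon and Stiffler \cite{SolomonStiffler},
\begin{equation}\label{eq:griesmer}
 n\ge g_q(k,d):=\sum_{i=0}^{k-1}\left\lceil\frac d{q^i}\right\rceil,
\end{equation}
and $C$ is a \emph{Griesmer code} when equality holds. We call $C$
\emph{$\Delta$-divisible} if all its weights are multiples of $\Delta$,
and we let $\nu_p(m)$ denote the exponent of $p$ in a positive
integer $m$.

Ward \cite[Conjecture 10]{Ward2001} predicted that, for a Griesmer code,
\begin{equation}\label{eq:ward}
 p^e\mid d,\quad e\ge f
 \quad\Longrightarrow\quad
 p^{e-f+1}\mid\wt(c)\quad(c\in C).
\end{equation}
Two proofs appeared in October 2026 \cite{Zhang,DengZhang}. Both apply
an induction hypothesis about \emph{weights} to subcodes of codimension
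one, and both spend most of their effort converting this numerical
information into linear factors of a polynomial. We show that the
conversion is unnecessary if the induction hypothesis is about the
polynomial from the start.

\subsection{Related work}

We list the results that lead to \eqref{eq:ward}, indicating which of
their ideas we use.

\begin{enumerate}
\item
\emph{Partial results.}
For $q=2$, the implication \eqref{eq:ward} is due to Dodunekov and Manev
\cite{DodunekovManev}, and for prime $q$ it is due to Ward
\cite{Ward1998}. Ward also settled the cases $e=f$ and $q=4$
\cite[Proposition 13 and Theorem 14]{Ward2001}. For general $q$, Deng,
Huang, and Xiang \cite[Theorems 1.13 and 1.14]{DHX} obtained the
exponents $\lfloor e/f\rfloor$ and $\max\{0,e-(f-1)(q-2)\}$.

\item
\emph{Endpoints and the polynomial method.}
In the case $e=f$, Ward counts the \emph{endpoints}, that is, the points
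of largest column multiplicity \cite[Lemma 11]{Ward2001}, and shows that
each gives a linear factor of $\sum_i\lambda_i^{q-1}$, where the
$\lambda_i$ are the column forms. Both steps are used below. Polynomial
arguments for the divisibility of arcs were developed by Ball, Hill,
Landjev, and Ward \cite{BHLW}, by Landjev \cite{Landjev}, and by Landjev
and Rousseva \cite{LR}.

\item
\emph{The proof of Zhang.}
Zhang \cite[Theorem 1.2]{Zhang} bounds the number of hyperplanes on which
a scalar-invariant function of small prime-field degree can vanish. With
a finite-difference estimate, this gives \eqref{eq:ward} for
$\nu_p(d)<2f$. A second induction, using residual codes, reaches the
larger valuations. We neither use nor reprove the hyperplane bound.

\item
\emph{The proof of Deng and Zhang.}
The paper \cite{DengZhang} contains the simplest earlier proof that we
know, and the one closest to ours. It extends Ward's count of linear
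factors to the coefficients of $\prod_i(1+\lambda_i^{q-1}Y)$. We use the
same product, with $Y=-1$, and the same count
\cite[Theorem 3.5]{DengZhang}. The technical core of that paper is
\cite[Proposition 3.4]{DengZhang}: for a $p^t$-divisible code, the
coefficients of $Y,\ldots,Y^{p^t-1}$ are zero as polynomials. Its proof
passes to an unramified extension of $\Z_p$ and combines Ward's
divisibility criterion \cite{Ward1990}, Kummer's formula, digit-sum
inequalities, and the formal logarithm and exponential. Our proof
dispenses with that proposition and with all of these tools; see
Table~\ref{tab:comparison}.
\end{enumerate}

\begin{table}[tbp]
\centering
\caption{The three proofs compared. Each uses Ward's endpoint count and
a count of linear factors.}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}ll>{\raggedright\arraybackslash}X@{}}
\toprule
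Proof & Induction hypothesis & Further ingredients\\
\midrule
Zhang \cite{Zhang} & Divisibility of weights
 & Digit sums, moments on lines, second-moment bounds, finite
   differences, endpoint lifting, residual codes\\
Deng--Zhang \cite{DengZhang} & Divisibility of weights
 & Teichm\"uller lifts, Ward's criterion, Kummer's and Lucas's theorems,
   digit sums, logarithm and exponential\\
This paper & Congruence \eqref{eq:congruence}
 & The identity $(x+y)^p=x^p+y^p$\\
\bottomrule
\end{tabularx}
\end{table}

As recorded in \cite{Zhang}, Bouyukliev \cite[Theorem 26]{Bouyukliev}
credits a proof of \eqref{eq:ward} to a 2006 preprint of X.~Liu. We have
not seen that preprint and make no comparison with it.

\subsection{Our contribution and main results}

Our aim is a new proof of the following result, which is
\cite[Theorem 1.1]{Zhang} and \cite[Theorem 1.1]{DengZhang}. There is no
restriction on $k$, on $d$, or on repeated columns.

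\begin{theorem}[Ward's conjecture]\label{thm:ward}
Every $[n,k,d]_q$ Griesmer code, where $q=p^f$, is
$p^{\max\{0,\nu_p(d)-f+1\}}$-divisible.
\end{theorem}

Let $G$ be a $k\times n$ matrix over $\F_q$, and let
$X=(X_1,\ldots,X_k)$ be a row of indeterminates. The \emph{column forms}
and the \emph{column product} of $G$ are defined by
\[
 (\lambda_1,\ldots,\lambda_n)=XG,\qquad
 \Phi_G=\prod_{i=1}^n\bigl(1-\lambda_i^{q-1}\bigr)\in\F_q[X].
\]
These are formal polynomials, never reduced modulo $X_j^q-X_j$. Write
$\m$ for the ideal $(X_1,\ldots,X_k)$, so that $\m^N$ consists of the
polynomials with no term of total degree less than $N$.

\begin{theorem}[Column-product congruence]\label{thm:congruence}
Let $G$ be a generator matrix of an $[n,k,d]_q$ Griesmer code, and let
$e\ge0$ be an integer with $p^e\mid d$. Then
\begin{equation}\label{eq:congruence}
 \Phi_G\equiv1\pmod{\m^{p^e}}.
\end{equation}
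\end{theorem}

One could derive this congruence afterwards from Theorem~\ref{thm:ward}
and \cite[Proposition 3.4]{DengZhang}. Our contribution is to prove it
first and directly. Shortening a code restricts $\Phi_G$ to a hyperplane,
and repeating a code $p$ times raises $\Phi_G$ to the $p$th power. These
two operations suffice for an induction on the length.

\subsection{Organization}

Section~\ref{sec:endpoints} proves the Griesmer bound and the standard
facts about endpoints. Section~\ref{sec:congruence} proves
Theorem~\ref{thm:congruence}, and Section~\ref{sec:weights} deduces
Theorem~\ref{thm:ward}. No cited result is used in any proof.

\section{Griesmer codes and endpoints}\label{sec:endpoints}

The material in this section is classical; see
\cite[Lemma 11]{Ward2001} and \cite[Section 3]{DHX}. Let $G$ be a
generator matrix of an $[n,k,d]_q$ code, and put
\[
 \mu=\left\lceil\frac d{q^{k-1}}\right\rceil.
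\]
A \emph{point} is the span $P=\langle\lambda\rangle$ of a nonzero linear
form in $X$. There are $1+q+\cdots+q^{k-1}$ points. The
\emph{multiplicity} $M(P)$ is the number of indices $i$ for which
$\lambda_i$ spans $P$. For nonzero $u\in\F_q^k$,
\begin{equation}\label{eq:weight}
 \wt(uG)=\sum_{P=\langle\lambda\rangle,\ \lambda(u)\ne0}M(P).
\end{equation}
This sum has exactly $q^{k-1}$ terms, one for each $\lambda$ with
$\lambda(u)=1$.

For $k\ge2$ and $P=\langle\lambda\rangle$, choose a $(k-1)\times k$
matrix $B_P$ whose rows form a basis of $\ker\lambda$. The $i$th column
of $B_PG$ is zero precisely when $\lambda_i\in P$. Deleting the zero
columns of $B_PG$ leaves a matrix $G_P$, which generates the
\emph{shortened code} at $P$. Its parameters $[n_P,k-1,d_P]_q$ satisfy
$d_P\ge d$ and $n_P\le n-M(P)$, and $n_P=n-M(P)$ if $G$ has no zero
column.

This already gives \eqref{eq:griesmer}. The bound is clear for $k=1$.
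For $k\ge2$, formula \eqref{eq:weight} applied to a word of weight $d$
yields a point with $M(P)\ge\mu$, and induction on $k$ gives
\[
 n\ge M(P)+n_P\ge\mu+g_q(k-1,d)=g_q(k,d).
\]
The next lemma describes the case of equality.

\begin{lemma}\label{lem:endpoints}
Suppose that $G$ generates a Griesmer code, and let
$E=\{P:M(P)=\mu\}$ be its set of endpoints.
\begin{enumerate}
\item[\textup{(a)}] If $k\ge2$ and $P\in E$, then $G_P$ generates an
 $[n-\mu,k-1,d]_q$ Griesmer code.
\item[\textup{(b)}] $|E|\ge d-(\mu-1)q^{k-1}>0$.
\item[\textup{(c)}] If $q^{k-1}\mid d$, then every point is an endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:griesmer}, $G$ has no zero column. If $k=1$, the only point
has multiplicity $n=d=\mu$, and the assertions hold. Let $k\ge2$. For
every point $P$,
\[
 n-M(P)=n_P\ge g_q(k-1,d_P)\ge g_q(k-1,d)=n-\mu.
\]
Thus $M(P)\le\mu$. If $M(P)=\mu$, both inequalities are equalities, and
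$d_P=d$ because $g_q(k-1,\cdot)$ is strictly increasing. This proves (a).

Each term of \eqref{eq:weight} is $\mu$ if $P\in E$, and at most $\mu-1$
otherwise. Hence $d\le(\mu-1)q^{k-1}+|E|$. The definition of $\mu$ gives
$d>(\mu-1)q^{k-1}$, and (b) follows.

If $q^{k-1}\mid d$, then $\sum_PM(P)=n=\mu(1+q+\cdots+q^{k-1})$. Since no
multiplicity exceeds $\mu$, all are equal to $\mu$. This proves (c).
\end{proof}

\section{The column-product congruence}\label{sec:congruence}

\subsection{Restriction to a hyperplane}

We first record how shortening acts on polynomials. Let $k\ge2$ and
$Y=(Y_1,\ldots,Y_{k-1})$.

\begin{lemma}\label{lem:restriction}
For every point $P=\langle\lambda\rangle$, we have
$\Phi_G(YB_P)=\Phi_{G_P}(Y)$. Moreover, if $F\in\F_q[X]$ and $F(YB_P)$
is the zero polynomial, then $\lambda$ divides $F$.
\end{lemma}

\begin{proof}
The forms $\lambda_i(YB_P)$ are the column forms of $B_PG$, and a zero
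column contributes the factor $1$. This gives the first assertion. For
the second, append to $B_P$ a row $v$ with $\lambda(v)=1$. The resulting
matrix $A$ is invertible, and the change of variables
$X=(Y_1,\ldots,Y_k)A$ turns $\lambda$ into $Y_k$. It turns $F$ into a
polynomial that becomes zero on setting $Y_k=0$, that is, into a multiple
of $Y_k$.
\end{proof}

\subsection{Proof of the congruence}

If $p^e\le q^{k-1}$, there are enough endpoints for a count of linear
factors. If not, the code is a $p$-fold repetition.

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
We use strong induction on the length $n$, for all $k$, $d$, $e$, and $G$
at once. For $e=0$ the assertion says that $\Phi_G$ has constant term
$1$, which is clear. Let $e\ge1$.

\medskip\noindent
\emph{Case 1: $p^e\le q^{k-1}$.}
Here $k\ge2$, and $p^e$ divides both $d$ and $q^{k-1}$. The positive
integer $d-(\mu-1)q^{k-1}$ is therefore a multiple of $p^e$, and
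Lemma~\ref{lem:endpoints}(b) gives
\[
 |E|\ge p^e.
\]
Let $F$ be the homogeneous part of $\Phi_G-1$ of some degree $j<p^e$,
and let $P=\langle\lambda\rangle\in E$. By Lemma~\ref{lem:restriction},
$F(YB_P)$ is the homogeneous part of degree $j$ of $\Phi_{G_P}-1$. By
Lemma~\ref{lem:endpoints}(a), $G_P$ generates a shorter Griesmer code
with the same minimum distance $d$, so the induction hypothesis gives
$F(YB_P)=0$. Hence $\lambda\mid F$, again by
Lemma~\ref{lem:restriction}. Thus $F$ is divisible by $|E|>j$ pairwise
nonproportional linear forms. Unique factorization in $\F_q[X]$ forces
$F=0$, which proves \eqref{eq:congruence}.

\medskip\noindent
\emph{Case 2: $p^e>q^{k-1}$.}
Now $pq^{k-1}\mid d$. Hence $\mu=d/q^{k-1}$ is a multiple of $p$, and
every point has multiplicity $\mu$ by Lemma~\ref{lem:endpoints}(c). Form
$G'$ by keeping $\mu/p$ of the columns at each point. By
\eqref{eq:weight}, $\wt(uG')=d/p$ for all $u\ne0$, and the number of
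columns of $G'$ is
\[
 \frac np=\frac\mu p\,(1+q+\cdots+q^{k-1})=g_q(k,d/p).
\]
So $G'$ generates a shorter Griesmer code whose minimum distance is
divisible by $p^{e-1}$. By induction, $\Phi_{G'}-1\in\m^{p^{e-1}}$.
Proportional nonzero forms have the same $(q-1)$st power, so
$\Phi_G=\Phi_{G'}^{\,p}$. Consequently
\[
 \Phi_G-1=(\Phi_{G'}-1)^p\in\m^{p^e}.\qedhere
\]
\end{proof}

\begin{remark}
Case 1 shows why the induction hypothesis should concern polynomials.
Divisibility of the weights of a shortened code tells us at first only
that $F$ takes the value zero at each vector of $\ker\lambda$. In large
degree this alone does not give $\lambda\mid F$: the form
$X_1^qX_2-X_1X_2^q$ is zero at every vector of $\F_q^3$, but it is not a
multiple of $X_3$. Overcoming this obstacle is the main task in
\cite{Zhang,DengZhang}. With \eqref{eq:congruence} as the hypothesis, the
restriction of $F$ is already the zero polynomial.
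\end{remark}

\section{Completion of the divisibility proof}\label{sec:weights}

It remains to restrict the congruence to the line spanned by one word.

\begin{proof}[Proof of Theorem~\ref{thm:ward}]
Let $G$ be a generator matrix and put $e=\nu_p(d)$. Take a nonzero
codeword $uG$, and write its weight as $w=p^am$ with $p\nmid m$.
Substitute $X=Tu$, where $T$ is an indeterminate. Since
$\lambda_i(u)^{q-1}$ equals $1$ for $w$ indices $i$ and equals $0$ for
the others,
\[
 \Phi_G(Tu)=\bigl(1-T^{q-1}\bigr)^w
 =\bigl(1-T^{(q-1)p^a}\bigr)^m
 =1-mT^{(q-1)p^a}+\text{terms of higher degree}.
\]
Here $m\ne0$ in $\F_q$, while Theorem~\ref{thm:congruence} gives
$\Phi_G(Tu)\equiv1\pmod{T^{p^e}}$. Therefore
\[
 p^e\le(q-1)p^a<p^{a+f},
\]
so $a\ge e-f+1$. Since also $a\ge0$, the weight $w$ is divisible by
$p^{\max\{0,e-f+1\}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLW}
S.~Ball, R.~Hill, I.~Landjev, and H.~N. Ward,
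On $(q^2+q+2,q+2)$-arcs in the projective plane $\mathrm{PG}(2,q)$,
\emph{Des. Codes Cryptogr.} \textbf{24} (2001), 205--224.

\bibitem{Bouyukliev}
I.~Bouyukliev,
Classification of Griesmer codes and dual transform,
\emph{Discrete Math.} \textbf{309} (2009), 4049--4068.

\bibitem{DHX}
H.~Deng, H.~Huang, and Q.~Xiang,
Divisibility of Griesmer codes,
\emph{J. Combin. Theory Ser. A} \textbf{222} (2026), Paper No.~106181.

\bibitem{DengZhang}
H.~Deng and W.~Zhang,
A proof of Ward's conjecture on Griesmer codes,
arXiv:2610.29275, 2026.

\bibitem{DodunekovManev}
S.~M. Dodunekov and N.~L. Manev,
Minimum possible block length of a linear binary code for some distances,
\emph{Problems Inform. Transmission} \textbf{20} (1984), 8--14.

\bibitem{Griesmer}
J.~H. Griesmer,
A bound for error-correcting codes,
\emph{IBM J. Res. Develop.} \textbf{4} (1960), 532--542.

\bibitem{Landjev}
I.~N. Landjev,
The geometric approach to linear codes,
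in \emph{Finite Geometries}, Dev. Math. 3, Kluwer, Dordrecht, 2001,
247--256.

\bibitem{LR}
I.~Landjev and A.~Rousseva,
On the divisibility of arcs with multiple points,
\emph{Annuaire Univ. Sofia Fac. Math. Inform.} \textbf{100} (2011),
21--26.

\bibitem{SolomonStiffler}
G.~Solomon and J.~J. Stiffler,
Algebraically punctured cyclic codes,
\emph{Information and Control} \textbf{8} (1965), 170--179.

\bibitem{Ward1990}
H.~N. Ward,
Weight polarization and divisibility,
\emph{Discrete Math.} \textbf{83} (1990), 315--326.

\bibitem{Ward1998}
H.~N. Ward,
Divisibility of codes meeting the Griesmer bound,
\emph{J. Combin. Theory Ser. A} \textbf{83} (1998), 79--93.

\bibitem{Ward2001}
H.~N. Ward,
Divisible codes---a survey,
\emph{Serdica Math. J.} \textbf{27} (2001), 263--278.

\bibitem{Zhang}
G.~Zhang,
A hyperplane bound and Ward's divisibility conjecture,
arXiv:2610.26200, 2026.

\end{thebibliography}
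\end{document}
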